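\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\g{\mathfrak{g}}
\def\A{\mathcal{A}}
\def\la{\lambda}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title{A short proof of the KNS conjecture in types $D$ and $E$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kuniba, Nakanishi and Suzuki conjectured that the positive solution of an
$\ell$-restricted $Q$-system consists of quantum dimensions of
Kirillov-Reshetikhin modules. Gleitz proved this in type $E_6$, and partly in
types $E_7$ and $E_8$. We give a short uniform proof of the whole conjecture in
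types $D$ and $E$, including positivity at every node of $E_7$ and $E_8$.
\end{abstract}

\section{Introduction}

Let $I$ be the set of nodes of a simply-laced Dynkin diagram $\delta$, and write
$j\sim i$ when $i$ and $j$ are adjacent. The $Q$-system of $\delta$ \cite{KR} is
the recurrence
\begin{equation}\label{Q}
\bigl(X_k^{(i)}\bigr)^2=X_{k-1}^{(i)}X_{k+1}^{(i)}+\prod_{j\sim i}X_k^{(j)},
\qquad (i\in I,\ k\ge1),
\end{equation}
with $X_0^{(i)}=1$. For an integer $\ell\ge1$, its $\ell$-restricted version
keeps the equations with $0<k<\ell$ and requires $X^{(i)}_\ell=1$ for all $i$.

The positive solution of the restricted system supplies the arguments of
dilogarithm identities in conformal field theory. The KNS conjecture
\cite{KNS1,KNS2} identifies it with the quantum dimensions of the
Kirillov-Reshetikhin modules at a root of unity. Type $A$ is elementary, and the
other classical types are due to Lee \cite{L1,L2}. In type $E$, Gleitz \cite{G}
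showed that these quantum dimensions solve the restricted system and are periodic
up to sign. She obtained the full conjecture for $E_6$, and positivity at some of
the nodes of $E_7$ and $E_8$. Her proof goes node by node. It starts from Chari's
decomposition formulas and finds cancellations with the help of tables of roots.

We prove the conjecture at all nodes at once (Theorem~\ref{main}). The argument
has three steps.
\begin{enumerate}
\item The $k$th quantum dimension is a principal minor of $a^k$, for a group
element $a$ whose $(\ell+h)$th power is central, $h$ being the Coxeter number.
This gives the periodicity, the zeros, and the boundary condition up to sign.
\item By the triangle inequality, the absolute values of the quantum dimensions
are bounded above by a positive solution of the restricted system.
\item This positive solution also comes from a group element whose
$(\ell+h)$th power is central. A Perron-Frobenius argument then gives the reverse
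inequality at one point, which forces equality everywhere.
\end{enumerate}
From the theory of quantum affine algebras we need only the highest weights of
the modules and Nakajima's theorem \cite{N}, on which \cite{G} also rests. The
other inputs are classical facts about simple groups and root systems. No
decomposition formula and no table of roots is used.

Several of the tools have appeared before. The formula for Kirillov-Reshetikhin
characters as minors (Proposition~\ref{minor}) is due to Francone and Leclerc
\cite{FL}, who derive it from their theory of bands. We include a direct proof.
It uses an explicit form (Lemma~\ref{lax}) of the relation between $Q$-systems and
the factorization dynamics of \cite{HKKR}, found in type $A$ by Gekhtman, Shapiro
and Vainshtein \cite{GSV} and in general by Williams \cite{W}. As in \cite{DK},
conserved quantities are evaluated at $k=\infty$. Lemma~\ref{PF} is a case of the
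well-known Perron-Frobenius property of fusion rings, which Lee \cite{L2} applied
to this problem. The idea that solutions of restricted systems should come from
elements of finite order occurs in \cite{KNS1,Na}. To our knowledge, the
comparison made in steps 2 and 3 is new, and so are the cases of the conjecture
left open in \cite{G}.

\section{The KNS conjecture and the main result}

\subsection{Root systems and quantum dimensions}

Throughout, $\delta$ is of type $D_n$ $(n\ge4)$ or $E_n$ $(n=6,7,8)$, with nodes
numbered as in \cite{B}. Let $\g$ be the corresponding complex simple Lie algebra,
$\Phi\supset\Phi^+$ its roots and positive roots, $W$ its Weyl group and $P$ its
weight lattice. We write $\alpha_i$, $\varpi_i$, $s_i$ for the simple roots,
fundamental weights and simple reflections, and normalize the invariant form by
$(\alpha_i\mid\alpha_i)=2$. Thus
\[
\alpha_i=2\varpi_i-\sum_{j\sim i}\varpi_j .
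\]
Let $\rho=\sum_i\varpi_i$, let $\theta$ be the highest root, and let
$h=(\rho\mid\theta)+1$ be the Coxeter number. In types $D$ and $E$, the root
$\theta$ is a fundamental weight and $h$ is even. Fix $\ell\ge1$ and put
\[
m:=h/2,\qquad l:=\ell+h,\qquad \zeta:=\exp(\pi\sqrt{-1}/l).
\]
The irreducible $\g$-module $V(\la)$ has $\zeta$-dimension
\begin{equation}\label{qdim}
d_\zeta(V(\la))=\prod_{\beta\in\Phi^+}
\frac{\sin\frac{\pi}{l}(\la+\rho\mid\beta)}{\sin\frac{\pi}{l}(\rho\mid\beta)} .
\end{equation}
This real number is positive if $(\la+\rho\mid\theta)<l$. We extend $d_\zeta$
additively to all characters.

\subsection{Kirillov-Reshetikhin characters}

For $i\in I$ and $k\in\N$, let $W^{(i)}_k$ be the Kirillov-Reshetikhin module of
$U_q(\widehat\g)$ restricted to $U_q(\g)$, where $q$ is not a root of unity. Its
character $\chi^{(i)}_k\in\Z[P]$ satisfies
\begin{equation}\label{top}
\chi^{(i)}_k\in\chi(V(k\varpi_i))+\sum_{\la<k\varpi_i}\N\,\chi(V(\la)),
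\end{equation}
where $\la$ is dominant and $<$ is the dominance order.

\begin{theorem}[{Nakajima \cite[Theorem 1.1 and its specialization in \S1]{N}}]
\label{nak}
The characters $\chi^{(i)}_k$ satisfy \eqref{Q}. For each $i$, the sequence
$e^{-k\varpi_i}\chi^{(i)}_k$ converges in the ring of formal power series
$\Z[[e^{-\alpha_j}:j\in I]]$ as $k\to\infty$.
\end{theorem}

\subsection{The conjecture}

Put $Q^{(i)}_k:=d_\zeta(W^{(i)}_k)$ for $i\in I$ and $k\in\N$.

\begin{conjecture}[{\cite{KNS1}, \cite[Conjecture 14.2]{KNS2}}]\label{KNS}
The real numbers $Q^{(i)}_k$ with $0\le k\le\ell$ solve the $\ell$-restricted
$Q$-system, and for every $i\in I$:
\begin{itemize}
\item[(i)] $Q^{(i)}_k=0$ if $\ell<k<l$;
\item[(ii)] $Q^{(i)}_k=Q^{(i)}_{\ell-k}$ if $0\le k\le\ell$;
\item[(iii)] $Q^{(i)}_k>0$ if $0\le k\le\ell$;
\item[(iv)] $Q^{(i)}_k<Q^{(i)}_{k+1}$ if $0\le k<\lfloor\ell/2\rfloor$.
\end{itemize}
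\end{conjecture}

\subsection{Main result}

\begin{theorem}\label{main}
Conjecture~\ref{KNS} holds in types $D$ and $E$, for every $\ell\ge1$. In addition,
\begin{equation}\label{per}
Q^{(i)}_{k+l}=(-1)^{(2\rho\mid\varpi_i)}\,Q^{(i)}_k,\qquad(i\in I,\ k\in\N).
\end{equation}
\end{theorem}

\begin{remark}
The integers $(2\rho\mid\varpi_i)$ are the coordinates of $2\rho$ in the basis of
simple roots:
\[
\begin{array}{ll}
E_6:&(16,22,30,42,30,16),\\
E_7:&(34,49,66,96,75,52,27),\\
E_8:&(92,136,182,270,220,168,114,58).
\end{array}
\]
In type $E$, the sign in \eqref{per} is therefore $-1$ exactly at the nodes
$2,5,7$ of $E_7$. So Theorem~\ref{main} contains every assertion of
\cite[Theorem 2.2]{G}.
\end{remark}

\section{Proofs}

\subsection{Steinberg's cross-section}

Let $G$ be the simply connected complex group with Lie algebra $\g$. Let $T$ be
its maximal torus, $B=TU$ and $B^-=TU^-$ the opposite Borel subgroups, and
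$\varphi_i:SL_2(\C)\to G$ the homomorphism attached to $\alpha_i$. Characters of
$\g$-modules are regarded as class functions on $G$. Put
\[
x_i(z)=\varphi_i\mat1z01,\qquad y_i(z)=\varphi_i\mat10z1,\qquad
\bar s_i=\varphi_i\mat0{-1}10 .
\]
The $\bar s_i$ lift the $s_i$ and generate a finite group \cite{T}.

The principal minor $\Delta_i(g)$ is the diagonal matrix coefficient of $g\in G$
at the highest weight vector, in a weight basis of $V(\varpi_i)$. The function
$\Delta_i$ is invariant under $U^-$ on the left and $U$ on the right. On $B$ it is
the homomorphism extending $e^{\varpi_i}$.

Colour the tree $\delta$ with two colours so that adjacent nodes differ. Choose a
total order $\prec$ on $I$ in which the nodes of one colour come first.
\emph{All products over $I$ are taken in this order.} Put $c=\prod_is_i$ and
$\bar c=\prod_i\bar s_i$. Then $c^m$ is the longest element $w_0$ of $W$, of
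length $nm$ \cite[Ch.~V, \S6, Ex.~2]{B}. Hence the word $(\prod_is_i)^p$ is
reduced for $0\le p\le m$.

For $u,v\in\C^I$, define
\[
g(u,v):=\prod_{i\in I}\varphi_i\mat{u_i}{-1}{1-u_iv_i}{v_i},
\qquad a(u):=g(u,0)=\prod_{i\in I}x_i(u_i)\bar s_i .
\]
An element of $G$ is \emph{regular} if its centralizer has dimension $n$. For
$t\in T$, this means that $e^\beta(t)\ne1$ for all $\beta\in\Phi$.

\begin{theorem}[{Steinberg \cite[Theorem 1.4]{S}}]\label{st}
Every $a(u)$ is regular, and every regular element of $G$ is conjugate to some
$a(u)$.
\end{theorem}

\begin{lemma}\label{powers}
Let $u\in\C^I$, $a=a(u)$ and $i\in I$.
\begin{itemize}
\item[(a)] For $0\le p\le m$, we have $a^p\in U\bar c^{\,p}\cap\bar c^{\,p}U^-$
and $g(0,u)^p\in\bar c^{\,p}U$.
\item[(b)] We have $\Delta_i(a^{-k})=0$ for $0<k<h$, and $|\Delta_i(a^{-h})|=1$.
\end{itemize}
\end{lemma}

\begin{proof}
The factors of $a$ are $x_j(u_j)\bar s_j=\bar s_jy_j(-u_j)$, and those of $g(0,u)$
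are $\bar s_jx_j(u_j)$. For a reduced word $s_{j_1}\cdots s_{j_N}$, all the roots
$s_{j_1}\cdots s_{j_{r-1}}\alpha_{j_r}$ and
$s_{j_N}\cdots s_{j_{r+1}}\alpha_{j_r}$ are positive. So (a) follows by moving all
the $\bar s_j$ to the right, or all to the left.

Write $k\le h$ as $p+p'$ with $0\le p,p'\le m$. By (a),
$a^k=a^pa^{p'}\in U\bar c^{\,k}U^-$. Hence
$\Delta_i(a^{-k})=\Delta_i(\bar c^{\,-k})$, which is zero unless $c^k$ fixes
$\varpi_i$. The stabilizer of $\varpi_i$ is generated by the $s_j$ with $j\ne i$.
If $0<k<h$, then $c^k$ or its inverse $c^{h-k}$ has a reduced word containing
$s_i$, so $c^k$ is not in this stabilizer. Finally, $\bar c^{\,-h}$ is an element
of $T$ of finite order.
\end{proof}

\subsection{Solutions of the $Q$-system as minors}

We write $X_k$ for the vector $(X^{(i)}_k)_{i\in I}$, and divide vectors
componentwise. With the convention $X_{-1}=0$, equation \eqref{Q} also holds for
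$k=0$.

\begin{lemma}\label{lax}
Let $X_0=(1,\dots,1),X_1,\dots,X_{K+1}\in\C^I$. Assume that, for $k\le K$,
equation \eqref{Q} holds and all $X^{(i)}_k$ are nonzero. Then the elements
\[
g_k:=g(X_{k+1}/X_k,\;X_{k-1}/X_k),\qquad(0\le k\le K),
\]
are conjugate to $g_0=a(X_1)$, and
\[
\Delta_i(g_0^k)=X^{(i)}_k,\qquad g_0^{k+p}\in U^-g_k^{\,p}B,
\qquad(0\le k\le K,\ p\ge0).
\]
\end{lemma}

\begin{proof}
By \eqref{Q}, the lower left entry in the $i$th factor of $g_k$ is
\[
\xi^{(i)}_k:=\bigl(X^{(i)}_k\bigr)^{-2}\prod_{j\sim i}X^{(j)}_k .
\]
Fix $k<K$, and put
\[
z_i=X^{(i)}_{k+1}/X^{(i)}_k,\qquad r_i=\varphi_i\mat{z_i}{-1}{0}{z_i^{-1}} .
\]
Multiplying $2\times2$ matrices, we find
\[
g_k=\prod_{i\in I}y_i\bigl(z_i^{-1}\xi^{(i)}_k\bigr)\,r_i,\qquad
g_{k+1}=\prod_{i\in I}r_i\,y_i\bigl(z_i\,\xi^{(i)}_{k+1}\bigr).
\]
For $j\ne i$, the subgroups $x_j(\C)$ and $y_i(\C)$ commute. It follows that
$r_jy_i(z)=y_i(z_jz)r_j$ if $j\sim i$, and that $r_j$ commutes with $y_i(z)$ for
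the other $j\ne i$. Use these rules to move the $y_i$ to the left of all the $r_j$
in $g_k$, and to their right in $g_{k+1}$. The argument of $y_i$ becomes,
respectively,
\[
z_i^{-1}\xi^{(i)}_k\prod_{j\sim i,\ j\prec i}z_j
\qquad\text{and}\qquad
z_i\,\xi^{(i)}_{k+1}\prod_{j\sim i,\ j\succ i}z_j^{-1}.
\]
These agree, since $\xi^{(i)}_{k+1}=\xi^{(i)}_kz_i^{-2}\prod_{j\sim i}z_j$. Thus
\[
g_k=L_kR_k,\qquad g_{k+1}=R_kL_k,
\]
with $L_k\in U^-$ and $R_k=\prod_ir_i\in B$. In particular $g_{k+1}$ is conjugate
to $g_k$, and $g_k^{\,p+1}=L_k\,g_{k+1}^{\,p}R_k$. By induction on $k\le K$,
\[
g_0^{k+p}=L_0\cdots L_{k-1}\;g_k^{\,p}\;R_{k-1}\cdots R_0 .
\]
Taking $p=0$ and using $\Delta_i(R_s)=X^{(i)}_{s+1}/X^{(i)}_s$, we get
$\Delta_i(g_0^k)=X^{(i)}_k$.
\end{proof}

\begin{proposition}[Francone-Leclerc \cite{FL}]\label{minor}
For $u\in\C^I$, $i\in I$ and $k\in\N$, we have
$\chi^{(i)}_k(a(u))=\Delta_i(a(u)^k)$.
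\end{proposition}

\begin{proof}
Let $T_+$ be the Zariski dense subset of $T$ on which all the $e^\la$ are
positive. For $t\in T_+$, the numbers $\chi^{(i)}_k(t)$ are positive and satisfy
\eqref{Q}, so Lemma~\ref{lax} applies to them. Let $f$ be a character of $G$, and
consider the polynomial $F(u,v)=f(g(u,v))$. As the $g_k$ are conjugate,
\[
F(\chi_1,0)=F(\chi_{k+1}/\chi_k,\;\chi_{k-1}/\chi_k),\qquad(k\ge1),
\]
on $T_+$, and hence as rational functions on $T$. By \eqref{top} and
Theorem~\ref{nak}, the ratio $\chi^{(i)}_{k\pm1}/\chi^{(i)}_k$ is
$e^{\pm\varpi_i}$ times a formal power series in the $e^{-\alpha_j}$ which tends
to $1$ as $k\to\infty$. Passing to the limit coefficientwise gives
\[
F(\chi_1,0)=F\bigl((e^{\varpi_i})_i,(e^{-\varpi_i})_i\bigr).
\]
When $u_i=v_i^{-1}=e^{\varpi_i}(t)$, the matrices defining $g(u,v)$ are upper
triangular. Then $g(u,v)\in tU$, so $F(u,v)=f(t)$. We conclude that
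$f(a(\chi_1(t)))=f(t)$.

Take $f=\chi^{(i)}_k$ and $u=\chi_1(t)$ with $t\in T_+$. By Lemma~\ref{lax},
\[
\chi^{(i)}_k(a(u))=\chi^{(i)}_k(t)=\Delta_i(a(u)^k).
\]
Distinct monomials in the $\chi^{(j)}_1$ have distinct highest weights, so the
$\chi^{(j)}_1$ are algebraically independent. These points $u$ are therefore
Zariski dense in $\C^I$, and the identity holds for all $u$.
\end{proof}

\subsection{Periodicity and zeros}

Define $\tau\in T$ by $e^\la(\tau)=\exp\bigl(2\pi\sqrt{-1}\,(\la\mid\rho)/l\bigr)$.
By Weyl's character and denominator formulas, \eqref{qdim} is the value of
$\chi(V(\la))$ at $\tau$. Hence $Q^{(i)}_k=\chi^{(i)}_k(\tau)$.

\begin{proposition}\label{zeros}
Equation \eqref{per} and property (i) hold, and $|Q^{(i)}_\ell|=1$ for all $i$.
\end{proposition}

\begin{proof}
Since $0<(\beta\mid\rho)<l$ for $\beta\in\Phi^+$, the element $\tau$ is regular.
It is thus conjugate to some $a=a(u)$, and $Q^{(i)}_k=\Delta_i(a^k)$ by
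Proposition~\ref{minor}. The element $\tau^l$ is central, so it equals $a^l$. It
acts on $V(\varpi_i)$ by the scalar $(-1)^{(2\rho\mid\varpi_i)}$. This proves
\eqref{per}, and shows that $Q^{(i)}_{l-k}=\pm\Delta_i(a^{-k})$ for $0<k\le h$.
Now apply Lemma~\ref{powers}(b).
\end{proof}

\subsection{The positive solution}

We construct a positive solution by the standard method of monotone iteration,
which also gives the upper bound that we need.

\begin{lemma}\label{major}
The $\ell$-restricted $Q$-system has a real solution $Z$ such that
\[
Z^{(i)}_k=Z^{(i)}_{\ell-k}\ \ge\ \max\bigl(1,|Q^{(i)}_k|\bigr),
\qquad(i\in I,\ 0\le k\le\ell).
\]
\end{lemma}

\begin{proof}
Consider the arrays $X=(X^{(i)}_k)_{i\in I,\,0\le k\le\ell}$ of nonnegative numbers
with $X^{(i)}_0=X^{(i)}_\ell=1$, ordered entrywise. By Proposition~\ref{zeros},
$|Q|$ is such an array. The formula
\[
\Psi(X)^{(i)}_k=\Bigl(X^{(i)}_{k-1}X^{(i)}_{k+1}+\prod_{j\sim i}X^{(j)}_k\Bigr)^{1/2},
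\qquad(0<k<\ell),
\]
defines a continuous order-preserving map on these arrays. The constant array
$\mathbf 1$ satisfies $\mathbf 1\le\Psi(\mathbf 1)$. Since $Q$ satisfies
\eqref{Q}, the triangle inequality gives $|Q|\le\Psi(|Q|)$.

Put $S^{(i)}_k=N^{(\rho\mid\varpi_i)k(\ell-k)}$, with $N\ge2$ so large that
$S\ge|Q|$. Using $(\rho\mid\alpha_i)=1$, we get
\[
\bigl(\Psi(S)^{(i)}_k/S^{(i)}_k\bigr)^2
=N^{-(2\rho\mid\varpi_i)}+N^{-k(\ell-k)}\le1,\qquad(0<k<\ell).
\]
So $S\ge\Psi(S)\ge\Psi^2(S)\ge\cdots$. Every term is invariant under
$k\mapsto\ell-k$, and is bounded below by $\mathbf 1$ and by $|Q|$. The limit $Z$
is a fixed point of $\Psi$ with the same properties.
\end{proof}

\begin{lemma}\label{central}
Let $b=a(Z_1)$. Then $\chi^{(i)}_1(b)=Z^{(i)}_1$ for all $i$, and $b^l$ is central
in $G$.
\end{lemma}

\begin{proof}
Put $Z_{\ell+1}=0$. Then \eqref{Q} also holds for $k=\ell$, so Lemma~\ref{lax}
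applies with $K=\ell$, $g_0=b$ and $g_\ell=g(0,Z_{\ell-1})$. With
Proposition~\ref{minor}, it gives $\chi^{(i)}_1(b)=\Delta_i(b)=Z^{(i)}_1$. By
Lemmas~\ref{powers}(a) and~\ref{lax},
\[
b^m\in Bw_0=w_0B^-,\qquad
b^{\ell+m}\in U^-g_\ell^{\,m}B\subset B^-w_0B=w_0B=B^-w_0 .
\]
Multiplying these two elements in both orders, we see that $t:=b^l$ lies in
$B\cap B^-=T$.

As $t$ commutes with $b\in U\bar c$, we have
$t\bar c\,t^{-1}\bar c^{\,-1}\in U\cap T=\{1\}$. Hence
$e^{\varpi_i-c\varpi_i}(t)=1$ for all $i$. Now
$\varpi_i-c\varpi_i=(\prod_{j\prec i}s_j)\alpha_i$ belongs to
$\alpha_i+\sum_{j\prec i}\Z\alpha_j$. By induction, $e^{\alpha_i}(t)=1$ for all
$i$, so $t$ is central.
\end{proof}

\subsection{A Perron-Frobenius inequality}

Let $\sigma=\sum_{\beta\in\Phi}e^\beta$, so that the adjoint character is
$\sigma+n$.

\begin{lemma}\label{PF}
If $t\in T$ is regular and $t^l$ is central, then $\sigma(t)$ is real and
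$\sigma(t)\le\sigma(\tau)$.
\end{lemma}

\begin{proof}
The $e^\beta(t)$ are $l$th roots of unity and $\Phi=-\Phi$, so $\sigma(t)$ is
real. Put $J_\la=\sum_{w\in W}\det(w)e^{w\la}$, and consider the alcove
\[
\A=\{\la\in P:\ (\la\mid\alpha_i)>0\ \ (i\in I),\quad(\la\mid\theta)<l\}.
\]
It is a finite set containing $\rho$. The function $\la\mapsto J_\la(t)$ is
anti-invariant under $W$ and invariant under translation by $l\theta$. So it
changes sign under the reflections in the $n+1$ walls of $\A$, and it vanishes on
these walls.

Let $\la\in\A$. Since $\sigma$ is $W$-invariant,
$\sigma J_\la=\sum_{\beta\in\Phi}J_{\la+\beta}$. Two roots have scalar product at
least $-1$ unless they are opposite. Hence $\la+\beta$ lies in $\A$ or on a wall,
except when
\[
\beta=-\alpha_i\ \text{ and }\ (\la\mid\alpha_i)=1,\qquad\text{or}\qquad
\beta=\theta\ \text{ and }\ (\la\mid\theta)=l-1 .
\]
There are at most $n+1$ such $\beta$. For each of them, $\la+\beta$ is the mirror
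image of $\la$ in a wall, so $J_{\la+\beta}(t)=-J_\la(t)$. Therefore
\begin{equation}\label{eigen}
(\sigma(t)+n+1)\,J_\la(t)=\sum_{\mu\in\A}M_{\la\mu}J_\mu(t),\qquad(\la\in\A),
\end{equation}
with integers $M_{\la\mu}\ge0$ that do not depend on $t$.

This applies in particular to $\tau$, and the numbers
$p_\la:=J_\la(\tau)/J_\rho(\tau)=d_\zeta(V(\la-\rho))$ are positive by
\eqref{qdim}. Choose $\la\in\A$ for which $\kappa:=|J_\la(t)|/p_\la$ is largest.
As $t$ is regular, $J_\rho(t)\ne0$, so $\kappa>0$. Then \eqref{eigen} gives
\[
|\sigma(t)+n+1|\,\kappa p_\la\le\kappa\sum_{\mu\in\A}M_{\la\mu}p_\mu
=(\sigma(\tau)+n+1)\,\kappa p_\la .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

We show that $Q^{(i)}_k=Z^{(i)}_k$ for $0\le k\le\ell$.

\medskip\noindent\textbf{(a) Equality at one point.}
Let $i_0$ be the node with $\varpi_{i_0}=\theta$. The only dominant weight below
$\theta$ is $0$, so $\chi^{(i_0)}_1-\sigma$ is a constant by \eqref{top}. The
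element $b$ of Lemma~\ref{central} has finite order, and it is regular by
Theorem~\ref{st}. It is thus conjugate to an element of $T$ to which
Lemma~\ref{PF} applies. Hence
\[
Z^{(i_0)}_1=\chi^{(i_0)}_1(b)\le\chi^{(i_0)}_1(\tau)=Q^{(i_0)}_1 .
\]
Since $|Q|\le Z$, this is an equality.

\medskip\noindent\textbf{(b) Equality up to signs.}
We claim that there are signs $\varepsilon_i=\pm1$ such that
\begin{equation}\label{signs}
Q^{(i)}_k=\varepsilon_i^{\,k}Z^{(i)}_k\quad(0\le k\le\ell),\qquad
\prod_{j\sim i}\varepsilon_j=1,\qquad(i\in I).
\end{equation}
If $\ell=1$, then $|Q^{(i)}_1|=1$ and $Q^{(i)}_2=0$ by Proposition~\ref{zeros},
and the claim follows from \eqref{Q} with $k=1$. Let $\ell\ge2$. For $0<k<\ell$,
\[
\bigl(Q^{(i)}_k\bigr)^2=Q^{(i)}_{k-1}Q^{(i)}_{k+1}+\prod_{j\sim i}Q^{(j)}_k
\ \le\ Z^{(i)}_{k-1}Z^{(i)}_{k+1}+\prod_{j\sim i}Z^{(j)}_k=\bigl(Z^{(i)}_k\bigr)^2,
\]
and the inequality holds term by term. So if $|Q|=Z$ at $(i,k)$, then
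\begin{equation}\label{terms}
Q^{(i)}_{k-1}Q^{(i)}_{k+1}=Z^{(i)}_{k-1}Z^{(i)}_{k+1},\qquad
\prod_{j\sim i}Q^{(j)}_k=\prod_{j\sim i}Z^{(j)}_k .
\end{equation}
As $|Q|\le Z$ and $Z>0$, this forces $|Q|=Z$ at $(i,k\pm1)$, and at $(j,k)$ for
$j\sim i$. Starting from $(i_0,1)$ and using that $\delta$ is connected, we obtain
$|Q|=Z$ and \eqref{terms} at all $(i,k)$ with $0<k<\ell$. This gives
\eqref{signs}, with $\varepsilon_i$ the sign of $Q^{(i)}_1$.

\medskip\noindent\textbf{(c) The signs are trivial.}
By \eqref{signs}, the homomorphism $P\to\{\pm1\}$ sending $\varpi_i$ to
$\varepsilon_i$ is trivial on the root lattice. Every nonzero class of $P$ modulo
this lattice contains a minuscule fundamental weight $\varpi_i$
\cite[Ch.~VIII, \S7.3]{B}. For such a weight, $(\varpi_i\mid\theta)=1$ and no
dominant weight lies below $\varpi_i$. Then $Q^{(i)}_1=d_\zeta(V(\varpi_i))>0$ by
\eqref{top} and \eqref{qdim}, so $\varepsilon_i=1$. The homomorphism is therefore
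trivial, and $Q=Z$.

\medskip\noindent\textbf{(d) Conclusion.}
By Lemma~\ref{major}, the $Q^{(i)}_k$ solve the $\ell$-restricted $Q$-system and
satisfy (ii) and (iii). Property (i) and equation \eqref{per} were proved in
Proposition~\ref{zeros}. For (iv), fix $i$ and put
$\eta_k=Q^{(i)}_{k+1}/Q^{(i)}_k$ for $0\le k<\ell$. These positive numbers
decrease strictly by \eqref{Q} and (iii), and $\eta_{\ell-1-k}=\eta_k^{-1}$ by
(ii). If $k<\lfloor\ell/2\rfloor$, then $k<\ell-1-k$. Hence $\eta_k>\eta_k^{-1}$,
that is, $\eta_k>1$. \qed

\end{document}
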